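\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{{\mathcal P}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{The Platonic Solids Have Maximal Volume Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volume product of a convex body $K\subset\RR^n$ is $\PP(K)=\min_z|K||K^z|$, where $K^z$ is the polar of $K$ with respect to an interior point $z$. We prove a Blaschke--Santal\'o inequality for polytopes in $\RR^3$ with at most $m$ vertices, or at most $m$ facets, whose equality cases are exactly the affine images of the five Platonic solids. In particular, the regular octahedron and the regular icosahedron have maximal volume product among polytopes with $6$ and $12$ vertices, respectively. The first statement settles a conjecture of Alexander, Fradelizi and Zvavitch in dimension three. The inequality is also asymptotically sharp: the maximal volume product with $m$ vertices is $\frac{16\pi^2}{9}\big(1-\frac{4\pi}{3\sqrt3\,m}+O(m^{-4/3})\big)$.
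\end{abstract}
\maketitle

\section{Introduction}

We work in $\RR^n$ with its scalar product $\langle\cdot,\cdot\rangle$, its Euclidean norm $|\cdot|$ and its unit ball $B_2^n$. In $\RR^3$ we write $B=B_2^3$, and $\sigma$ is the area measure on the sphere $S^2$. The Lebesgue measure of $A\subset\RR^n$ is $|A|$, its convex hull is $\conv(A)$ and its support function is $h_A$. We also put
$$
\widehat A=\{rx: x\in A,\ 0\le r\le1\}\quad\mbox{and}\quad \pos(A)=\{rx: x\in A,\ r\ge0\}.
$$
Convex bodies are compact and have interior points, and $g(K)$ is the centroid of a convex body $K$. Standard facts from convexity can be found in \cite{Sc}.

The polar of a set $A$ is $A^\circ=\{y: \langle x,y\rangle\le1 \mbox{ for all } x\in A\}$. If $K$ is a convex body and $z\in\inte(K)$, we set $K^z=(K-z)^\circ+z$. The \emph{volume product}
$$
\PP(K)=\min_{z\in\inte(K)}|K||K^z|
$$
is an affine invariant of $K$. The minimum is attained at a single point, the \emph{Santal\'o point}, which is characterized by $g(K^z)=z$. By the Blaschke--Santal\'o inequality \cite{S,P,MP}, one has $\PP(K)\le|B_2^n|^2$, and only ellipsoids give equality.

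The lower bound is the subject of Mahler's conjecture. In $\RR^3$ it was proved by Iriyeh and Shibata \cite{IS} for symmetric bodies and by Chen, Li, Xi and Xu \cite{CLXX} in general. Proofs in all dimensions were recently announced in \cite{O}. The minimizers are polytopes, whereas the maximizers are not, and it is natural to ask how large the volume product of a polytope of given complexity can be. Let $M^n_m$ be the maximum of $\PP(K)$ over the $n$-dimensional polytopes with at most $m$ vertices.

In the plane the answer is due to Meyer and Reisner \cite{MR}: the maximizers are the affine regular $m$-gons. The problem in higher dimensions was taken up by Alexander, Fradelizi and Zvavitch \cite{AFZ}. They showed that maximizers are simplicial and have exactly $m$ vertices, and they computed $M^n_{n+2}$. They also conjectured that, for $k\le n$, the value $M^n_{n+k}$ is attained by the convex hull of $k$ simplices of nearly equal dimensions lying in complementary subspaces; see also the survey \cite{FMZ}. For $n=k=3$ this body is the octahedron. As far as we know, $M^3_m$ had not been determined for any $m\ge6$.

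In this paper we prove a three-dimensional counterpart of the theorem of Meyer and Reisner. Our main result, Theorem \ref{th:main}, states that for every $m\ge4$
\begin{equation}\label{eq:main}
M^3_m\le\Theta_m:=\frac{(m-2)^2\,(4\sin^2\omega_m-1)^2}{3\sin^2\omega_m},\qquad\mbox{where }\ \omega_m=\frac{\pi m}{6(m-2)}.
\end{equation}
The bound is attained exactly by the affine images of the regular tetrahedron, octahedron and icosahedron. Thus
$$
M^3_6=\frac{32}{3}\qquad\mbox{and}\qquad M^3_{12}=\frac{80}{3}\,(5-2\sqrt5).
$$
No symmetry is assumed and the combinatorial type is arbitrary. The same bound holds for polytopes with at most $m$ facets, with equality for the tetrahedron, the cube and the dodecahedron (Corollary \ref{cor:facets}).

Inequality (\ref{eq:main}) has the form of the classical inequalities of L.~Fejes T\'oth \cite{FT1,FT2} for polyhedra inscribed in or circumscribed about a sphere. From these we borrow the comparison with a regular polyhedron whose vertex degree $\pi/\omega_m$ need not be an integer. Those inequalities do not give (\ref{eq:main}), even for an inscribed polytope $K$, because they bound $|K|$ from above but $|K^\circ|$ from below.

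Our starting point is instead an observation from \cite[Lemma 3.2]{AFZ}: raising a point of a facet to a small height $t$ adds a volume of order $t$ to the polytope, and removes only $O(t^n)$ from its polar. Related local perturbations were used in \cite{RSW}. We make perturbations of finite size on all facets at once, and we do so twice. First we put a curved cap on every triangle of $\partial K$. This rounds off the vertices of $K^\circ$ and leaves a flat convex piece of each of its facets. Then we put a cap on each of these pieces. The caps are chosen so that a regular simplicial polytope becomes the ball touching its edges. For a general polytope, the cost of the second step is controlled by the planar Blaschke--Santal\'o inequality, and (\ref{eq:main}) follows from the three-dimensional one applied to the resulting body.

Section \ref{sec:tools} introduces caps and describes their effect on the polar body. In Section \ref{sec:caps} we construct the two families of caps that we need. Section \ref{sec:max} contains the proof of (\ref{eq:main}) and of its equality cases. Finally, in Section \ref{sec:many} we show that (\ref{eq:main}) gives the exact rate at which $M^3_m$ approaches $|B|^2$ (Theorem \ref{th:asymp}).

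\section{Main tools}\label{sec:tools}

If $g(K)=0$, then the origin is the Santal\'o point of $K^\circ$. We shall therefore use the Blaschke--Santal\'o inequality in the following form, for $n=2$ and $n=3$.

\begin{prop}[\cite{S,P,MP}]\label{prop:BS}
Let $K\subset\RR^n$ be a convex body with $g(K)=0$. Then $|K||K^\circ|\le|B_2^n|^2$, with equality if and only if $K$ is an ellipsoid.
\end{prop}

\begin{definition}
A \emph{base} is a two-dimensional compact convex set $Q\subset\RR^3$ contained in a plane $\{x:\langle x,e\rangle=1\}$. The vector $e$ is the \emph{pole} of $Q$. A \emph{profile} on $Q$ is a continuous function $\varphi:Q\to[0,1/2]$. For $0\le s\le3/2$, the \emph{cap} of height $s$ and its \emph{cut} are
$$
C_s(Q,\varphi)=\Big\{rx: x\in Q,\ 0\le r\le\frac1{1-s\varphi(x)}\Big\},\qquad S_s(Q,\varphi)=Q^\circ\setminus C_s(Q,\varphi)^\circ.
$$
\end{definition}

We write $C_s$ and $S_s$ when $Q$ and $\varphi$ are understood. Note that $\widehat Q\subset C_s\subset4\widehat Q$. If a convex body $K$ contains $Q$, then $K^\circ\subset Q^\circ$. So the points that $K^\circ$ loses when $C_s$ is added to $K$ all lie in $S_s$, a set which does not depend on $K$. Note also that, for an invertible linear map $A$,
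\begin{equation}\label{eq:lin}
C_s(AQ,\varphi\circ A^{-1})=A\,C_s(Q,\varphi),\qquad S_s(AQ,\varphi\circ A^{-1})=A^{-T}S_s(Q,\varphi).
\end{equation}

\begin{lemma}\label{lem:cap}
Let $Q$ be a base with pole $e$ and let $\varphi$ be a profile on $Q$.
\begin{enumerate}
\item For $0<s\le3/2$ one has $S_s=e+s(S_1-e)$. In particular $|S_s|=s^3|S_1|$.
\item The function $s\mapsto|C_s|$ is convex. If $\rho$ is the radial function of $C_1$, then
\begin{equation}\label{eq:der}
\frac{d}{ds}\Big|_{s=1}|C_s|=\int_{S^2\cap\pos(Q)}\big(\langle\rho(u)u,e\rangle-1\big)\rho(u)^3\,d\sigma(u).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=e-\eta$. Then $y\in C_s^\circ$ if and only if $\langle x,\eta\rangle\ge s\varphi(x)$ for all $x\in Q$. Likewise, $y\in Q^\circ$ if and only if $\langle x,\eta\rangle\ge0$ for all $x\in Q$. This proves the first assertion.

For $u\in S^2\cap\pos(Q)$ let $x(u)=u/\langle u,e\rangle\in Q$. Then
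$$
|C_s|=\frac13\int_{S^2\cap\pos(Q)}\frac{|x(u)|^3}{(1-s\varphi(x(u)))^3}\,d\sigma(u),
$$
which is convex in $s$. Its derivative at $1$ is $\int\rho^3\varphi/(1-\varphi)\,d\sigma$, and $\langle\rho(u)u,e\rangle=1/(1-\varphi(x(u)))$.
\end{proof}

A base whose cone has $t$ times a reference volume will receive a cap of height $\min(t,3/2)$. The next lemma bounds the resulting gain, net of the losses, by an affine function of $t$.

\begin{lemma}\label{lem:line}
Let $b>0$ and $c\ge0$. Let $G$ be a convex function on $[0,3/2]$ with $G'(1)=3b+2c$. Then, for $t>0$ and $s=\min(t,3/2)$,
$$
tG(s)-\frac{bs^3+cs^2}{t}\ge\big(G(1)+b+c\big)t-2(b+c),
$$
with equality only if $t=1$.
\end{lemma}

\begin{proof}
Let $D(t)$ be the left side minus the right side. By convexity, $G(s)\ge G(1)+(3b+2c)(s-1)$. For $t\le3/2$ we have $s=t$, and this gives $D(t)\ge2(b+c)(t-1)^2$. It also gives $G(3/2)>G(1)+b+c$, so $D$ is increasing on $[3/2,\infty)$.
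\end{proof}

\section{Properties of two families of caps}\label{sec:caps}

In this section we fix $m\ge4$ and set $N=2m-4$ and $\omega=\omega_m$. Thus
\begin{equation}\label{eq:euler}
3N\omega=\pi m,\qquad N(6\omega-\pi)=4\pi,\qquad \frac\pi6<\omega\le\frac\pi3 .
\end{equation}
Let $T\subset S^2$ be the regular spherical triangle with angles $2\omega$; its area is $4\pi/N$. Denote its vertices by $u_1,u_2,u_3$, the midpoints of its sides by $w_{ij}$ and its center by $f$. Let $2\beta$ be the length of its sides and $\alpha$ its inradius. The right triangle $u_iw_{ij}f$ has angles $\omega$ at $u_i$ and $\pi/3$ at $f$, so
\begin{equation}\label{eq:trig}
\cos\alpha=\frac{2\cos\omega}{\sqrt3},\qquad\cos\beta=\frac1{2\sin\omega}.
\end{equation}
Both numbers are larger than $1/2$. We put $\mu=\tan^2\beta$.

Let $p_i=u_i/\cos\beta$ and $\Delta=\conv(p_1,p_2,p_3)$. The sides of $\Delta$ touch $S^2$ at the points $w_{ij}$, and the pole of $\Delta$ is $e=f/\cos\alpha$. The set $\Delta^\circ$ is a simplicial cone with apex $e$, bounded by the three planes $\{\langle\cdot,u_i\rangle=\cos\beta\}$. Define
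$$
V=|\widehat\Delta|,\qquad W=|\Delta^\circ\cap\pos(T)|.
$$
The first set is the union of the six tetrahedra with vertices $0,\ (\cos\alpha)f,\ w_{ij},\ p_i$. The second is the union of the six tetrahedra with vertices $0,\ (\cos\beta)u_i,\ w_{ij},\ e$. In both lists, the three edges joining consecutive vertices are mutually orthogonal. Hence
\begin{equation}\label{eq:VW}
V=\cos\alpha\sin\alpha\tan\beta,\qquad W=\cos\beta\sin\beta\tan\alpha,
\end{equation}
and (\ref{eq:trig}) gives
\begin{equation}\label{eq:theta}
N^2VW=N^2\sin^2\alpha\sin^2\beta=\Theta_m .
\end{equation}

The spherical discs $D_i=\{u\in S^2:\langle u,u_i\rangle\ge\cos\beta\}$ are pairwise tangent and cover the sides of $T$. So $T\cap D_i$ is a sector of $D_i$ of angle $2\omega$, and
$$
\Sigma=T\setminus(D_1\cup D_2\cup D_3)
$$
is an open subset of $S^2$ bounded by the three arcs $\gamma_i=T\cap\partial D_i$. It lies in the interior of $\Delta^\circ$. We define the positive numbers
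$$
c=|\Delta^\circ\cap\pos(\Sigma)|,\qquad b=c-\frac{\sigma(\Sigma)}3,\qquad d=\omega\sin^2\beta\cos\beta .
$$
The part of $\Delta^\circ$ in $\pos(T\cap D_i)$ is a cone of height $\cos\beta$ over a planar sector of radius $\sin\beta$ and angle $2\omega$. Therefore $W=c+d$.

\begin{lemma}\label{lem:triangle}
There is a profile $\varphi$ on $\Delta$ with the following properties, where $G_1(s)=|C_s(\Delta,\varphi)|$ and $0<s\le3/2$.
\begin{enumerate}
\item $C_s\subset\conv(0,\Delta,E_s)$, where $E_s=\{x/(1-s\varphi(x)): x\in\Delta\cap\pos(\overline\Sigma)\}$.
\item $|S_s|=bs^3$ and $|\widehat{S_s}|=cs^2$.
\item $G_1(1)+b+\mu c=(1+\mu)W$ and $G_1'(1)=3b+2\mu c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in\gamma_i$ the segment $[p_i,q]$ is tangent to $S^2$ at $q$. Let $\Gamma_i$ be the union of these segments, which is a piece of a circular cone. Then
$$
\Gamma=\Sigma\cup\Gamma_1\cup\Gamma_2\cup\Gamma_3
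$$
is the radial graph of a continuous function on $T$. For $X\in\Gamma$ let $x=X/\langle X,e\rangle\in\Delta$, and define $\varphi(x)=1-1/\langle X,e\rangle$, so that $X=x/(1-\varphi(x))$.

For each $X\in\Gamma$ there is $q\in\overline\Sigma$ with $\langle X,q\rangle=1$: take $q=X$ if $X\in\Sigma$, and otherwise take the endpoint of the segment through $X$. Then $\varphi(x)=1-\langle x,q\rangle$, and this is nonnegative because $q\in\Delta^\circ$. Also $\langle X,e\rangle\le1/\cos\alpha<2$, since $X\in\conv(\Delta,B)$. Thus $\varphi$ is a profile and $C_1=\widehat\Gamma$.

The formula $\varphi(x)=1-\langle x,q\rangle$ shows that $\varphi$ vanishes at $p_i$ and is affine on the radial projection of $[p_i,q]$ to $\Delta$. So $x\mapsto x/(1-s\varphi(x))$ maps this projection onto a segment joining $p_i$ to a point of $E_s$. This proves the first assertion.

In particular $C_1^\circ=\Delta^\circ\cap\Sigma^\circ$. We claim that
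\begin{equation}\label{eq:horn}
S_1=\big(\Delta^\circ\cap\pos(\Sigma)\big)\setminus B .
\end{equation}
If $y$ belongs to the right side, then $y/|y|\in\Sigma$ and $\langle y,y/|y|\rangle>1$, so $y\in S_1$. Conversely, let $y\in S_1$ and choose $u\in\Sigma$ with $\langle y,u\rangle>1$. Every $v\in[u,y]$ other than $u$ lies in $\Delta^\circ$ and satisfies $|v|\ge\langle v,u\rangle>1$. Hence $\langle v/|v|,u_i\rangle<\cos\beta$ for each $i$. The radial projection of $[u,y]$ to $S^2$ therefore starts in $\Sigma$ and does not meet the boundary of $\Sigma$. So $y/|y|\in\Sigma$, and (\ref{eq:horn}) follows.

By (\ref{eq:horn}), $|S_1|=b$ and $|\widehat{S_1}|=c$, and Lemma \ref{lem:cap} gives $|S_s|=bs^3$. If $y\in S_s$, then $h_\Delta(y)\in(0,1]$ and $y/h_\Delta(y)\in S_s\cap\partial\Delta^\circ$. So $\widehat{S_s}$ is the union of the segments joining $0$ to $S_s\cap\partial\Delta^\circ$. Its volume is $\frac13\cos\beta$ times the area of $S_s\cap\partial\Delta^\circ$. Homotheties with center $e$ preserve $\partial\Delta^\circ$, so by Lemma \ref{lem:cap} this area is proportional to $s^2$. This proves the second assertion.

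The tangent planes of the $\Gamma_i$ are at distance $1$ from the origin. Hence on $\Gamma_i$ the measure $\rho^3d\sigma$ of (\ref{eq:der}) is the surface area. The total area of the three pieces is $3\omega\sin\beta\tan\beta=3(1+\mu)d$. Thus
$$
G_1(1)=\frac{\sigma(\Sigma)}3+(1+\mu)d=c-b+(1+\mu)d,
$$
which gives $G_1(1)+b+\mu c=(1+\mu)W$.

It remains to evaluate (\ref{eq:der}). The region (\ref{eq:horn}) is bounded by $\Sigma$ and by planar pieces with outer normals $u_i$ and total area $3c/\cos\beta$. Since $\langle e,u_i\rangle=\cos\beta$, the divergence theorem for the constant field $e$ gives $\int_\Sigma\langle u,e\rangle\,d\sigma=3c$. So $\Sigma$ contributes $3c-\sigma(\Sigma)=3b$ to $G_1'(1)$.

Next, write $e=(\cos\beta)u_i+e'$ with $e'\perp u_i$. The triangle with vertices $(\cos\beta)u_i,\ w_{ij},\ e$ has angle $\omega$ at the first vertex and a right angle at the second, so $|e'|=\tan\alpha/\sin\omega$. The points of $\gamma_i$ are $(\cos\beta)u_i+(\sin\beta)v$, where the unit vector $v\perp u_i$ makes an angle at most $\omega$ with $e'$. The mean of $\langle\cdot,e\rangle-1$ over $\gamma_i$ is therefore
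$$
\cos^2\beta+\sin\beta\,|e'|\,\frac{\sin\omega}{\omega}-1=\sin^2\beta\Big(\frac Wd-1\Big)=\frac cd\sin^2\beta .
$$
The affine function $\langle\cdot,e\rangle-1$ vanishes at the apex $p_i$, so its mean over $\Gamma_i$ is $2/3$ of this value. The three conical pieces together contribute
$$
3(1+\mu)d\cdot\frac23\cdot\frac cd\sin^2\beta=2\mu c,
$$
and $G_1'(1)=3b+2\mu c$.
\end{proof}

The second family of caps is defined over an arbitrary base $Q$. Let $g$ be the centroid of $Q$ in its plane. For $x\in Q$ let $k(x)$ be the least $k\ge0$ such that $x\in g+k(Q-g)$. We use the profile
$$
\psi_Q(x)=\psi(k(x)),\qquad\mbox{where }\ \psi(k)=1-\sqrt{\cos^2\beta+k^2\sin^2\beta}.
$$
We also set
$$
Z=\frac\pi3\sin^2\beta\cos\beta,\qquad Y=\frac{2\pi}3(1-\cos\beta),\qquad\kappa=(1+\mu)Z-Y=\frac{\pi(1-\cos\beta)^2}{3\cos\beta}>0 .
$$

\begin{lemma}\label{lem:disc}
There is a convex function $G_2$ on $[0,3/2]$, with $G_2(1)+\kappa=\mu Z$ and $G_2'(1)=3\kappa$, such that the following holds. If $Q$ is a base, $t=|\widehat Q|/Z$ and $0<s\le3/2$, then
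$$
|C_s(Q,\psi_Q)\setminus\widehat Q|=tG_2(s)\qquad\mbox{and}\qquad|S_s(Q,\psi_Q)|\le\frac{\kappa s^3}t .
$$
\end{lemma}

\begin{proof}
Consider first the disc $Q_0=B\cap\{\langle\cdot,u_1\rangle=\cos\beta\}$. Its pole is $p_1$ and $|\widehat{Q_0}|=Z$. Define $G_2(s)=|C_s(Q_0,\psi_{Q_0})|-Z$. Since $1-\psi_{Q_0}(x)=|x|$, we have $C_1=\widehat{D_1}$ and $G_2(1)=Y-Z=\mu Z-\kappa$. By (\ref{eq:der}),
$$
G_2'(1)=\int_{D_1}\big(\langle u,p_1\rangle-1\big)d\sigma(u)=\frac{\pi\sin^2\beta}{\cos\beta}-2\pi(1-\cos\beta)=3\kappa .
$$
If $y\notin\pos(D_1)$, the maximum of $\langle\cdot,y\rangle$ on $D_1$ is attained on $\partial D_1\subset Q_0$. It follows that $S_1=(Q_0^\circ\cap\pos(D_1))\setminus B$. The set $Q_0^\circ\cap\pos(D_1)$ is the double cone $\conv(0,Q_0,p_1)$, which has volume $(1+\mu)Z$ and contains $\widehat{D_1}$. So $|S_1|=\kappa$ for the disc.

Now let $Q$ be any base. The ratio $|C_s|/|\widehat Q|$ is the mean of $(1-s\psi_Q)^{-3}$ over $Q$. The set $\{k\le r\}$ occupies the proportion $r^2$ of $Q$, so this ratio does not depend on $Q$. This gives the first formula.

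By (\ref{eq:lin}), the product $|\widehat Q||S_1|$ is invariant under linear maps. To estimate it we may assume that $Q=P\times\{1\}$, where $P\subset\RR^2$ is a convex body with $g(P)=0$. A point $(\zeta,1-\tau)\in\RR^2\times\RR$ belongs to $S_1$ if and only if
$$
h_P(\zeta)\le\tau<\max_{0\le k\le1}\big(\psi(k)+kh_P(\zeta)\big).
$$
The length of this interval is $\Lambda(h_P(\zeta))$, for a function $\Lambda\ge0$ that does not depend on $P$. Since $\{h_P\le r\}=rP^\circ$, we obtain
$$
|\widehat Q||S_1|=\frac13|P||P^\circ|\int_0^\infty2r\Lambda(r)\,dr .
$$
By Proposition \ref{prop:BS} in the plane, this is at most its value for a disc, which is $Z\kappa$. Hence $|S_1|\le\kappa/t$, and Lemma \ref{lem:cap} completes the proof.
\end{proof}

The constants of the two families are linked by one identity. By (\ref{eq:euler}) we have $mZ=Nd$. Since $\sigma(T)=\sigma(\Sigma)+6\omega(1-\cos\beta)$, we also have $N\sigma(\Sigma)/3+mY=|B|$. Therefore
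\begin{equation}\label{eq:const}
m\kappa+N(b+\mu c)=(1+\mu)N(d+c)-mY-\frac{N\sigma(\Sigma)}3=(1+\mu)NW-|B| .
\end{equation}

\section{Maximality in $\RR^3$}\label{sec:max}

We first note that $\Theta_m$ is strictly increasing in $m$. Indeed, $\omega_m-\frac\pi6=\frac{\pi}{3(m-2)}$, and so
\begin{equation}\label{eq:slope}
\sqrt{\Theta_m}=\frac{\pi}{3\sqrt3}\cdot\frac{\chi(\omega_m)}{\omega_m-\pi/6},\qquad\mbox{where }\ \chi(\omega)=4\sin\omega-\frac1{\sin\omega}.
\end{equation}
The function $\chi$ is strictly concave on $(0,\pi)$ and vanishes at $\pi/6$, while $\omega_m$ decreases with $m$.

\begin{theorem}\label{th:main}
Let $m\ge4$ and let $K\subset\RR^3$ be a three-dimensional polytope with at most $m$ vertices. Then
$$
\PP(K)\le\frac{(m-2)^2\,(4\sin^2\omega_m-1)^2}{3\sin^2\omega_m},\qquad\omega_m=\frac{\pi m}{6(m-2)}.
$$
Equality holds if and only if $m=4$, $6$ or $12$ and $K$ is an affine image of the regular tetrahedron, octahedron or icosahedron, respectively.
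\end{theorem}

By the monotonicity of $\Theta_m$, it is enough to treat polytopes with exactly $m$ vertices. Let $K$ be such a polytope. Dividing its facets by diagonals, we fix a triangulation of $\partial K$ with the same $m$ vertices. By Euler's formula it has $N=2m-4$ triangles. Below, $F$ ranges over these triangles and $x$ over the vertices of $K$.

When $0\in\inte(K)$, we build a convex body $L=L(K)$ in two steps. For each $F$ choose a linear map $A_F$ with $A_F\Delta=F$. With the profile $\varphi$ of Lemma \ref{lem:triangle}, put
$$
t_F=|\det A_F|=\frac{|\widehat F|}V,\qquad s_F=\min\Big(t_F,\frac32\Big),\qquad C_F=A_FC_{s_F}(\Delta,\varphi),
$$
and let $K_1=\conv\big(\bigcup_FC_F\big)$. Then $K\subset K_1\subset4K$.

Next, for each vertex $x$ put
$$
Q_x=\{y\in K_1^\circ:\langle x,y\rangle=1\},\qquad t_x=\frac{|\widehat{Q_x}|}Z,\qquad s_x=\min\Big(t_x,\frac32\Big).
$$
The convex set $Q_x$, which may be empty, is what remains of the facet of $K^\circ$ dual to $x$. If $t_x>0$, it is a base, and we let $C_x=C_{s_x}(Q_x,\psi_{Q_x})$. Finally, define
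$$
L=K_1\cap\bigcap_{t_x>0}C_x^\circ,\qquad\mbox{so that}\qquad L^\circ=\conv\Big(K_1^\circ\cup\bigcup_{t_x>0}C_x\Big).
$$
Since $L\subset K_1$ and $L^\circ\subset4K_1^\circ\subset4K^\circ$, we have
\begin{equation}\label{eq:comp}
\tfrac14K\subset L\subset4K .
\end{equation}

\begin{prop}\label{prop:key}
For every polytope $K$ with $m$ vertices and with the origin in its interior,
$$
|L|+|L^\circ|\ge2|B|+(1+\mu)W\Big(\frac{|K|}V+\frac{|K^\circ|}W-2N\Big).
$$
If equality holds, then $t_F=1$ for every $F$, $K_1=\bigcup_FC_F$ and $L^\circ=K_1^\circ\cup\bigcup_{t_x>0}C_x$.
\end{prop}

\begin{proof}
The caps $C_F$ lie in the cones $\pos(F)$, which have disjoint interiors. Hence
\begin{equation}\label{eq:A1}
|K_1|\ge\sum_F|C_F|=\sum_Ft_FG_1(s_F).
\end{equation}
Let $S_F=F^\circ\setminus C_F^\circ$. By (\ref{eq:lin}) and Lemma \ref{lem:triangle}, $|S_F|=bs_F^3/t_F$ and $|\widehat{S_F}|=cs_F^2/t_F$. Since $K^\circ\setminus K_1^\circ\subset\bigcup_FS_F$,
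\begin{equation}\label{eq:A2}
|K_1^\circ|\ge|K^\circ|-\sum_F\frac{bs_F^3}{t_F}.
\end{equation}
A point of $\partial K^\circ$ lies in some $Q_x$ if it belongs to $K_1^\circ$, and in some $S_F$ if it does not. So $K^\circ$ is covered by the sets $\widehat{Q_x}$ and $\widehat{S_F}$, and
\begin{equation}\label{eq:A3}
Z\sum_xt_x\ge|K^\circ|-\sum_F\frac{cs_F^2}{t_F}.
\end{equation}

We turn to the second step. The sets $C_x\setminus\widehat{Q_x}$ are disjoint from $K^\circ$ and lie in the cones over distinct facets of $K^\circ$. By Lemma \ref{lem:disc},
\begin{equation}\label{eq:B1}
|L^\circ|\ge\Big|K_1^\circ\cup\bigcup_{t_x>0}C_x\Big|=|K_1^\circ|+\sum_{t_x>0}t_xG_2(s_x).
\end{equation}
Since $Q_x\subset K_1^\circ$, we have $K_1\subset Q_x^\circ$. Thus $K_1\setminus L$ is covered by the cuts $Q_x^\circ\setminus C_x^\circ$, and the same lemma gives
\begin{equation}\label{eq:B2}
|L|\ge|K_1|-\sum_{t_x>0}\frac{\kappa s_x^3}{t_x}.
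\end{equation}
Lemma \ref{lem:line}, applied to $G_2$ with the constants $\kappa$ and $0$, shows that for $t_x>0$
$$
t_xG_2(s_x)-\frac{\kappa s_x^3}{t_x}\ge\mu Zt_x-2\kappa .
$$
For $t_x=0$ the right side is negative, so we may sum it over all $m$ vertices. Adding (\ref{eq:B1}) and (\ref{eq:B2}), and then using (\ref{eq:A1})--(\ref{eq:A3}), we get
\begin{align*}
|L|+|L^\circ|&\ge|K_1|+|K_1^\circ|+\mu Z\sum_xt_x-2m\kappa\\
&\ge(1+\mu)|K^\circ|-2m\kappa+\sum_F\Big(t_FG_1(s_F)-\frac{bs_F^3+\mu cs_F^2}{t_F}\Big).
\end{align*}
Now apply Lemma \ref{lem:line} to $G_1$ with the constants $b$ and $\mu c$. By Lemma \ref{lem:triangle}, each term of the last sum is at least $(1+\mu)Wt_F-2(b+\mu c)$, with equality only if $t_F=1$. Since $\sum_Ft_F=|K|/V$,
$$
|L|+|L^\circ|\ge(1+\mu)W\Big(\frac{|K|}V+\frac{|K^\circ|}W\Big)-2\big(m\kappa+N(b+\mu c)\big).
$$
The inequality now follows from (\ref{eq:const}).

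Equality forces $t_F=1$ for all $F$, and equality in (\ref{eq:A1}) and (\ref{eq:B1}). A closed subset of full measure in a convex body is the whole body, which gives the last two assertions.
\end{proof}

The body $L$ depends on the position of the origin and on the scale of $K$. We use these four parameters to center $L$ and to give $L$ and $L^\circ$ the same volume. A fixed point argument is used for a similar centering problem in \cite{FM}.

\begin{lemma}\label{lem:center}
There are $z\in\inte(K)$ and $\lambda>0$ such that the body $L=L(\lambda(K-z))$ satisfies $g(L)=0$ and $|L|=|L^\circ|$.
\end{lemma}

\begin{proof}
Let $U=\inte(K)\times(0,\infty)$. For $(z,\lambda)\in U$, give $K'=\lambda(K-z)$ the triangulation inherited from $K$. We first show that $L(K')$ is continuous on $U$ in the Hausdorff metric. This is clear for the caps $C_F$, and hence for $K_1$ and $K_1^\circ$.

For a vertex $x$ of $K'$, let $R_x$ be the union of the set of the other vertices and of all the sets $A_FE_{s_F}$ from Lemma \ref{lem:triangle}. This is a compact set that varies continuously. It does not contain $x$, because $\overline\Sigma$ contains no vertex of $T$. By the first assertion of that lemma,
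$$
Q_x=\{y:\langle x,y\rangle=1,\ h_{R_x}(y)\le1\}.
$$
Take a convergent sequence of parameters in $U$, and mark the corresponding objects with an index $j$. The sets $Q_x^j$ are uniformly bounded, and all their limit points lie in $Q_x$.

If $t_x=0$, it follows that $t_x^j\to0$. Then $C_x^j$, when it is defined, lies in $(1+o(1))(K_1^j)^\circ$, and it has no effect on the limit of $(L^j)^\circ$.

If $t_x>0$, let $y$ be in the relative interior of $Q_x$. Suppose that $\langle r,y\rangle=1$ for some $r\in R_x$. Since $\langle r,\cdot\rangle\le1$ on $Q_x$, this function equals $1$ on the whole plane $\{\langle x,\cdot\rangle=1\}$. Then $r=x$, which is impossible. So $h_{R_x}(y)<1$, and $y/\langle x^j,y\rangle\in Q_x^j$ for large $j$. Hence $Q_x^j\to Q_x$. The centroids and the numbers $s_x^j$ then converge as well, and $C_x^j\to C_x$. This proves the continuity of $L$.

For $\tau\in[0,1]$ let $L_\tau=(1-\tau)K'+\tau L(K')$, and consider the continuous homotopy
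$$
\Psi_\tau(z,\lambda)=\Big(g(L_\tau),\ \log\frac{|L_\tau|}{|L_\tau^\circ|}\Big)\in\RR^4 .
$$
By (\ref{eq:comp}), $\frac14K'\subset L_\tau\subset4K'$. Suppose that $\Psi_\tau(z,\lambda)=0$. A convex body $M\subset\RR^3$ with centroid at the origin satisfies $-M\subset3M$ (see \cite{Sc}). So $-(K-z)\subset48(K-z)$, and therefore $z+\frac1{49}(K-K)\subset K$. This confines $z$ to a compact subset of $\inte(K)$. Moreover $\lambda^6|K|/|K^z|=|K'|/|(K')^\circ|$ lies between $4^{-6}$ and $4^6$. Thus all zeros of the homotopy lie in one compact subset of $U$.

The map
$$
\Psi_0(z,\lambda)=\Big(\lambda(g(K)-z),\ 6\log\lambda+\log\frac{|K|}{|K^z|}\Big)
$$
has exactly one zero, and its differential there is invertible. So its Brouwer degree is $\pm1$ on any relatively compact open subset of $U$ containing all the zeros of the homotopy. By homotopy invariance, $\Psi_1$ has a zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
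By Lemma \ref{lem:center} and the affine invariance of $\PP$, we may assume that $0\in\inte(K)$, $g(L)=0$ and $|L|=|L^\circ|$. Proposition \ref{prop:BS} gives $|L|+|L^\circ|\le2|B|$. By Proposition \ref{prop:key},
$$
2\sqrt{\frac{|K||K^\circ|}{VW}}\le\frac{|K|}V+\frac{|K^\circ|}W\le2N .
$$
Hence $\PP(K)\le|K||K^\circ|\le N^2VW=\Theta_m$, by (\ref{eq:theta}).

Suppose that $\PP(K)=\Theta_m$. Then equality holds in Propositions \ref{prop:BS} and \ref{prop:key}. So $L$ is a centered ellipsoid of volume $|B|$. The construction of $L$ commutes with volume preserving linear maps, and we may assume that $L=B$. Thus $B=K_1^\circ\cup\bigcup C_x$. Since $C_x\cap K^\circ=\widehat{Q_x}\subset K_1^\circ$, we get $K_1^\circ=B\cap K^\circ$, that is,
$$
K_1=\conv(B,K).
$$
Every extreme point of $K_1$ is therefore a unit vector or a vertex of $K$.

We also know that $s_F=1$ for all $F$ and that $K_1=\bigcup_FC_F$. So in the open cone spanned by $A_F\Sigma$, the body $K_1$ coincides with the ellipsoid $A_FB$. The points of $A_F\Sigma$ are thus extreme points of $K_1$, and they are not vertices of $K$. Hence $|A_Fu|=1$ on the open set $\Sigma\subset S^2$, and $A_F$ is orthogonal.

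It follows that all vertices of $K$ have norm $1/\cos\beta$, and that the radial projections of the triangles $F$ form an edge-to-edge tiling of $S^2$ by copies of $T$. The number of triangles at each vertex is $\pi/\omega=6-12/m$. So $m\in\{4,6,12\}$, and $K$ is a regular tetrahedron, octahedron or icosahedron.

Conversely, let $K$ be one of these three polytopes, placed so that its edges touch $S^2$. By symmetry its Santal\'o point is the origin. Since $|K|=NV$ and $|K^\circ|=NW$, we have $\PP(K)=\Theta_m$.
\end{proof}

\begin{corollary}\label{cor:facets}
Let $m\ge4$ and let $K\subset\RR^3$ be a three-dimensional polytope with at most $m$ facets. Then $\PP(K)\le\Theta_m$. Equality holds if and only if $m=4$, $6$ or $12$ and $K$ is an affine image of the regular tetrahedron, the cube or the regular dodecahedron, respectively.
\end{corollary}

\begin{proof}
Assume that $g(K)=0$. Then $K^\circ$ has at most $m$ vertices and its Santal\'o point is the origin. Hence $\PP(K)\le|K||K^\circ|=\PP(K^\circ)\le\Theta_m$. In the case of equality, $K^\circ$ is a linear image of one of the three regular polytopes of Theorem \ref{th:main}, centered at the origin. Conversely, a centered regular polytope and its polar have the same volume product.
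\end{proof}

\noindent{\bf Remark:} In dimension three the conjecture of \cite{AFZ} concerns $m=4,5,6$. The first case is trivial and the second is proved in \cite{AFZ}, so Theorem \ref{th:main} completes it. For $m\notin\{4,6,12\}$ the theorem does not identify the maximizers, but it can locate $M_m^3$ closely. For example, the bipyramid over a regular pentagon has volume product $\frac{100}3\sin^2\frac\pi5$, and so $11.51<M^3_7<11.65$.

\section{Polytopes with many vertices}\label{sec:many}

We now show that the bound $\Theta_m$ has the correct first order term as $m\to\infty$. The polytopes used for the lower bound are built from pieces of the triangular lattice, as in the classical approximation of the ball \cite{FT2}.

\begin{theorem}\label{th:asymp}
As $m\to\infty$,
$$
M^3_m=\frac{16\pi^2}9\Big(1-\frac{4\pi}{3\sqrt3\,m}+O(m^{-4/3})\Big).
$$
The same formula holds for the maximum over centrally symmetric polytopes with at most $m$ vertices.
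\end{theorem}

\begin{proof}
In (\ref{eq:slope}) we have $\chi'(\pi/6)=4\sqrt3$ and $\chi''(\pi/6)=-16$. Hence
$$
\Theta_m=|B|^2\Big(1-\frac{4\pi}{3\sqrt3\,m}+O(m^{-2})\Big),
$$
and the upper bound follows from Theorem \ref{th:main}. It remains to construct suitable symmetric polytopes.

Let $k=\lceil m^{1/6}\rceil$ and $\delta=1/k$. Divide each facet of $[-1,1]^3$ into $k^2$ equal squares and project them radially to $S^2$. This gives a symmetric tiling of the sphere by convex quadrilaterals $R$, whose diameters and inradii are of order $\delta$. Let $\pi_R$ be the central projection onto the plane tangent to $S^2$ at a point of $R$. On $R$ it changes distances and areas by factors $1+O(\delta^2)$.

In each of these planes take a triangular lattice with edge length $\ell$, where
$$
\ell^2=(1+a\delta^2)\frac{8\pi}{\sqrt3\,m}
$$
and $a$ is a constant to be chosen. Note that $\ell/\delta=O(\delta^2)$. Let $X\subset S^2$ consist of the preimages of the lattice points in $\pi_R(R)$, for all $R$. We make opposite choices for $R$ and $-R$, so that $X=-X$. The set $X$ has at most $(1+O(\delta^2))\,8\pi/(\sqrt3\,\ell^2)$ points. If $a$ is large enough, this is at most $m$ for all large $m$.

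Let $K=\conv(X)$, and let $\rho_K$ be its radial function. Every point of $S^2$ is within $O(\ell)$ of $X$, so $\rho_K$ and $h_K$ are $1-O(\ell^2)$ on $S^2$. Consequently
$$
|K|=|B|-\int_{S^2}(1-\rho_K)\,d\sigma+O(\ell^4),\qquad|K^\circ|=|B|+\int_{S^2}(1-h_K)\,d\sigma+O(\ell^4).
$$
Call a lattice triangle \emph{good} if it lies in $\pi_R(R)$ at distance at least $10\ell$ from the boundary. The preimages of the good triangles cover $S^2$ except for a set of area $O(\delta^2)$. That set contributes $O(\ell^2\delta^2)$ to each integral.

Suppose that $\pi_R(u)$ lies in a good triangle, with barycentric coordinates $\lambda_1,\lambda_2,\lambda_3$, and let $v_1,v_2,v_3\in X$ correspond to its vertices. Then $u$ is a positive multiple of a convex combination $\sum\lambda_i'v_i\in K$ with $\lambda_i'=\lambda_i(1+O(\delta^2))$. Since $|\sum\lambda_i'v_i|^2=1-\sum_{i<j}\lambda_i'\lambda_j'|v_i-v_j|^2$,
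$$
1-\rho_K(u)\le\frac{\ell^2}2\sum_{i<j}\lambda_i\lambda_j+O(\ell^2\delta^2).
$$
Also, if $r(u)$ is the distance from $\pi_R(u)$ to the lattice, then
$$
1-h_K(u)=\frac12\min_{v\in X}|u-v|^2=\frac{r(u)^2}2+O(\ell^2\delta^2).
$$
On a lattice triangle, the mean of $\sum_{i<j}\lambda_i\lambda_j$ is $1/4$ and the mean of $r^2$ is $5\ell^2/36$. As $\sigma(S^2)=3|B|$, we obtain
$$
|K|\ge|B|\Big(1-\frac{3\ell^2}8-O(\ell^2\delta^2)\Big),\qquad|K^\circ|\ge|B|\Big(1+\frac{5\ell^2}{24}-O(\ell^2\delta^2)\Big).
$$
Since $K$ is symmetric,
$$
\PP(K)=|K||K^\circ|\ge|B|^2\Big(1-\frac{\ell^2}6-O(\ell^2\delta^2)\Big)=|B|^2\Big(1-\frac{4\pi}{3\sqrt3\,m}-O(m^{-4/3})\Big).\qedhere
$$
\end{proof}

\noindent{\bf Remark:} The construction of Section \ref{sec:max} uses the dimension in one essential way. If $K$ is a Platonic solid and $B$ is the ball touching its edges, then $B\setminus K$ splits into one piece for each facet and $K\setminus B$ into one piece for each vertex. For $n\ge4$ the first property calls for the ball touching the $(n-2)$-faces and the second for the ball touching the edges, and these are different. We leave open whether the cross-polytope attains $M^n_{2n}$ for $n\ge4$, as conjectured in \cite{AFZ}, and whether the $600$-cell attains $M^4_{120}$.

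\end{document}
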